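\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\out}{\mathit{output}}

\title{A Subset Construction for Weak MSO\\ with the Unbounding Quantifier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Boja\'nczyk proved that, over infinite words, weak monadic
  second-order logic with the unbounding quantifier is effectively
  equivalent to deterministic max-automata. We give a short,
  self-contained proof. Both set quantifiers are handled by one subset
  construction, in which the subset is stored as a list. The proof
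  needs no lookahead, no transducers and no determinization theorem
  for $\omega$-automata.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the theorem of
Boja\'nczyk~\cite{boj09} which describes the \emph{max-regular
  languages} of infinite words in two ways, by a logic and by
automata. The standard example of such a language is
\begin{equation}\label{eq:L}
  \set{w \in \set{a,b}^\omega :
    w \text{ contains arbitrarily long blocks of $a$'s}}.
\end{equation}
The logic has quantifiers over positions and over finite sets of
positions. It also has the quantifier $UX\,\varphi(X)$, originating
in~\cite{boj04}, which says that arbitrarily large finite sets satisfy
$\varphi$. The automata are deterministic. They update counters which
they cannot test, and they accept according to which counters stay
bounded. The equivalence is what reduces satisfiability of the logic
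to emptiness of the automata. If infinite sets may be quantified as
well, satisfiability is undecidable~\cite{bpt16}.

The work lies in translating the two set quantifiers. For $\exists X$,
the proof in~\cite[Section~4.1]{boj09} builds a transducer that
encodes a spanning family of partial runs, and composes it with a
max-automaton. Whether such a run can be reached by choosing a finite
set is an $\omega$-regular side condition, which is delegated to a
deterministic Muller automaton, and thus to McNaughton's
theorem~\cite{mcn66}. The quantifier $UX$ is the harder
case~\cite[Section~4.2]{boj09}, because the size of a set should count
only if the unread part of the word leads to acceptance. It is treated
by introducing a second model, \emph{guarded} max-automata, which can
query the future. The guards are then eliminated by a simulation that
manages threads and uses the transducer again.

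Our contribution is to replace all of this by the subset construction
familiar from finite words, with one change: the subset is kept as a
list, and successors under ``this position is not in $X$'' are listed
first. The run for any finite set $X$ then settles in a fixed slot of
the list, and that slot determines whether the run accepts. Two things
follow. Since the list holds only reachable states, there is no side
condition to check. Since the sets that settle in one slot are all
accepted or all rejected, their sizes can be output unconditionally,
on a counter belonging to the slot, and the acceptance condition can
ignore the rejecting slots. So the future is never queried, and $UX$
becomes a small addition to $\exists X$.

The closest earlier work is~\cite{boj09} itself; the comparison above
refers to its conference version. We take from it the induction on
formulas and three ideas: acceptance ignores finite prefixes, only
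finitely many runs can avoid merging with each other, and counters can
store the largest size of a set leading to a given state. Its
transducer also stores states in order. The argument that a run can
move to a lower slot only finitely often is classical. It is used to
determinize semi-deterministic B\"uchi automata, see
e.g.~\cite{fin12}, and in Piterman's dynamic naming of
nodes~\cite{pit07}. Our translation from automata to logic is a
version of the traces of~\cite{boj09} and the counter paths
of~\cite{boj14}, and is included for completeness.

The later treatments known to us aim at generality. Boja\'nczyk and
Toru\'nczyk~\cite{bt09} give a framework that matches types of
deterministic automata with extensions of weak MSO. The logic has also
been translated into automata on infinite trees~\cite{bt12,boj14}, by
way of nested models. No result of any of these papers is used below.

\section{The automaton}

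A \emph{deterministic max-automaton} has finitely many states, one of
them initial, and finitely many counters. For each state $p$ and input
letter $a$ it has one transition, which specifies a new state
$p \cdot a$ and a finite sequence of operations of the forms
\[
  c := c+1, \qquad c := 0, \qquad c := \max(c,d), \qquad \out(c).
\]
All counters start at $0$. A counter $c$ is \emph{bounded} in a run,
or in a sequence of operations, if the set of values that it has at
the operations $\out(c)$ is bounded. The acceptance condition is a
boolean combination of statements ``$c$ is bounded''.

To \emph{tick} a counter is to increment it and then output it. A
counter that is used in no other way is bounded if and only if it is
ticked finitely often. In particular, nothing is lost by requiring all
transitions to exist: a missing one can be sent to a sink state that
ticks a new counter, which is required to be bounded.

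We need one fact about counters.

\begin{lem}\label{lem:prefix}
  Let $\alpha,\beta$ be finite sequences of operations, and let
  $\gamma$ be a finite or infinite one. The same counters are bounded
  in $\alpha\gamma$ and in $\beta\gamma$.
\end{lem}
\begin{proof}
  Choose $D$ so that, for every counter, its values after $\alpha$ and
  after $\beta$ differ by at most $D$. This property is preserved when
  the same operation is applied on both sides. Hence corresponding
  outputs in $\gamma$ differ by at most $D$, and there are only
  finitely many other outputs.
\end{proof}

\section{The logic}

An infinite word $w = a_0a_1\cdots \in \Sigma^\omega$ has positions
$0,1,\ldots$, and we write $[0,t)$ for the first $t$ of them. Formulas
of \emph{weak unbounding logic} are built from the atoms $x<y$,
$x \in X$ and $a(x)$ (``position $x$ carries the letter $a$''), using
boolean connectives, the quantifier $\exists x$ over positions, the
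quantifier $\exists X$ over finite sets of positions, and the
quantifier $UX$. The formula $UX\,\varphi(X)$ holds if for every $m$
some finite set $X$ with $|X| \ge m$ satisfies $\varphi(X)$. For
instance, the language~\eqref{eq:L} is defined by
\begin{equation}\label{eq:formula}
  UX\ \text{``$X$ is an interval, and all its positions carry $a$''}.
\end{equation}

\begin{thm}[Boja\'nczyk~\cite{boj09}]\label{thm:main}
  A language of infinite words is definable in weak unbounding logic
  if and only if it is recognized by a deterministic max-automaton.
  Both translations are effective.
\end{thm}

The translation of formulas into automata is in
Section~\ref{sec:main}; the converse is proved here. For a set $X$ of
positions, let $w[X]$ be the word over $\Sigma \times \set{0,1}$ whose
letter at position $t$ is $(a_t,1)$ if $t \in X$, and $(a_t,0)$
otherwise. The word $w[X_1,\ldots,X_k]$ is defined likewise, with $k$
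bits.

\begin{prop}\label{prop:to-logic}
  From a deterministic max-automaton $\Aa$ one can compute an
  equivalent boolean combination of sentences $UX\,\psi(X)$, where $U$
  does not occur in $\psi$.
\end{prop}
\begin{proof}
  It suffices to express that a given counter $c$ is unbounded.
  Consider the sequence of operations that $\Aa$ executes on $w$. At
  any moment we may put a \emph{token}, with score $0$, on any
  counter. Later operations affect the token only as follows:
  \begin{itemize}
  \item $d := d+1$ adds $1$ to its score, if it lies on $d$;
  \item $d := 0$ destroys it, if it lies on $d$;
  \item $d := \max(d,e)$ gives it the option of moving to $d$, if it
    lies on $e$.
  \end{itemize}
  By induction on the number of operations executed, the value of a
  counter is the highest score with which a token can lie on it at
  that moment. Call the history of a token a \emph{delivery} if it
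  ends on $c$ at an operation $\out(c)$. Then $c$ is unbounded if and
  only if deliveries have unbounded scores.

  The \emph{support} of a delivery is the finite set $X$ of positions
  whose transitions raise its score. The score is between $|X|$ and
  $K|X|$, where $K$ bounds the number of operations in a transition.
  So $c$ is unbounded if and only if $UX\,\psi(X)$ holds, where
  $\psi(X)$ says that $X$ is the support of a delivery.

  To write $\psi$, consider a nondeterministic automaton on finite
  words over $\Sigma\times\set{0,1}$ that stores the state of $\Aa$
  and the status of the token: not yet placed, on a given counter, or
  delivered. At each letter it guesses what the token does during the
  transition of $\Aa$. It checks that the token is not destroyed, and
  that the input bit is $1$ exactly when the score goes up. The
  formula $\psi(X)$ says that this automaton has a run ending with
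  ``delivered'' on some prefix of $w[X]$ that contains all of $X$.
  Such a run is described by finite sets, one for each transition,
  subject to first-order consistency conditions.
\end{proof}

Composing the two translations gives the normal form
of~\cite{boj09}.

\begin{cor}
  Every sentence of weak unbounding logic can be effectively rewritten
  into the form described in Proposition~\ref{prop:to-logic}.
\end{cor}

\section{Every formula has a deterministic max-automaton}
\label{sec:main}

As usual~\cite{tho97}, we replace position variables by variables for
singleton sets. The atoms become ``$X$ is a singleton'',
``$X \subseteq Y$'', ``$x<y$ for all $x \in X$ and $y \in Y$'', and
``all positions in $X$ carry $a$''. The remaining half of
Theorem~\ref{thm:main} is the case $k=0$ of the following statement.

\begin{prop}\label{prop:induction}
  For every formula $\varphi(X_1,\ldots,X_k)$ one can compute a
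  deterministic max-automaton that accepts $w[X_1,\ldots,X_k]$ if and
  only if $w,X_1,\ldots,X_k \models \varphi$.
\end{prop}

We use induction on $\varphi$. Each atom is checked by a deterministic
finite automaton that is required to visit rejecting states only
finitely often. For the first atom it counts the elements of $X$ up to
two, and for the others it enters a rejecting sink upon a violation.
Ticking a counter in the rejecting states, and requiring it to be
bounded, gives a max-automaton. For negation, we negate the acceptance
condition. For conjunction, we take the product of two automata with
disjoint counters.

This leaves $\exists X$ and $UX$. For the rest of the section, fix a
deterministic max-automaton $\Aa$ over $\Sigma \times \set{0,1}$, with
$n$ states. The bit stands for $X$; the bits of any other free
variables are treated as part of $\Sigma$.

\subsection{The existential quantifier}

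\begin{prop}\label{prop:exists}
  One can compute a deterministic max-automaton $\Bb$ that accepts $w$
  if and only if $\Aa$ accepts $w[X]$ for some finite set $X$.
\end{prop}

A state of $\Bb$ is a list $(p_1,\ldots,p_m)$ of distinct states of
$\Aa$. We call the numbers $1,\ldots,n$ \emph{slots}, and say that
$p_i$ \emph{occupies} slot $i$. The initial list holds just the
initial state of $\Aa$. On a letter $a$, the new list
$(p'_1,\ldots,p'_{m'})$ is obtained from the sequence
\begin{equation}\label{eq:list}
  p_1\cdot(a,0),\ \ldots,\ p_m\cdot(a,0),\quad
  p_1\cdot(a,1),\ \ldots,\ p_m\cdot(a,1)
\end{equation}
by keeping only the first occurrence of each state. This transition
\emph{continues} slot $i$ if $i \le \min(m,m')$ and
$p'_i = p_i\cdot(a,0)$.

Each slot $i$ has its own copy of the counters of $\Aa$, and one more
counter $f_i$. A transition that continues slot $i$ applies to this
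copy the operations that $\Aa$ executes on reading $(a,0)$ in state
$p_i$. Any other transition ticks $f_i$.

In a run of $\Bb$, slot $i$ is \emph{stable} if $f_i$ is bounded, that
is, if all but finitely many transitions continue it. It is
\emph{good} if it is stable and its copy of the counters satisfies the
acceptance condition of $\Aa$. The automaton $\Bb$ accepts if some
slot is good. This is a boolean combination of boundedness statements,
as required.

To prove correctness, fix $w = a_0a_1\cdots$. Let $q_t(X)$ be the
state of $\Aa$ after $t$ letters of $w[X]$. As in the ordinary subset
construction, induction on $t$ shows that the list after $t$ letters
consists of exactly the states $q_t(X)$ with $X \subseteq [0,t)$. So
the families
\[
  S_i^t = \set{X \subseteq [0,t) :
    q_t(X) \text{ occupies slot $i$ after $t$ letters}},
\]
with $i$ ranging over the occupied slots, partition the subsets of
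$[0,t)$ into nonempty parts. Let $S_i$ be the family of sets that
belong to $S_i^t$ for all sufficiently large $t$.

\begin{lem}\label{lem:slots}\leavevmode
  \begin{enumerate}
  \item[(a)] Every finite set belongs to $S_i$ for some stable slot
    $i$.
  \item[(b)] If $i$ is stable, then for some $t$ the families
    $S_i^t \subseteq S_i^{t+1} \subseteq \cdots$ are nonempty and form
    a chain with union $S_i$.
  \item[(c)] If $i$ is stable and $X \in S_i$, then $\Aa$ accepts
    $w[X]$ if and only if $i$ is good.
  \end{enumerate}
\end{lem}
\begin{proof}
  Suppose that $X \in S_i^t$. Then $t \notin X$, so
  $q_{t+1}(X) = q_t(X)\cdot(a_t,0)$ is the $i$-th term of the
  sequence~\eqref{eq:list} formed at position $t$. Its first
  occurrence is among the first $i$ terms, and deleting repetitions
  cannot move that occurrence to the right. Therefore
  \begin{equation}\label{eq:key}
    X \in S_j^{t+1} \text{ for some $j \le i$, and $j=i$ exactly when
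      slot $i$ is continued at position $t$.}
  \end{equation}

  (a) A finite set $X$ has a slot as soon as $X \subseteq [0,t)$.
  By~\eqref{eq:key} this slot never increases, so it is eventually a
  constant $i$. By~\eqref{eq:key} again, slot $i$ is continued from
  then on.

  (b) Take $t$ such that slot $i$ is continued at all positions from
  $t$ on. The slot is occupied from then on, and~\eqref{eq:key} gives
  the inclusions. The union of the chain is $S_i$ by the definition of
  $S_i$.

  (c) For all large $t$, slot $i$ holds $q_t(X)$, it is continued at
  position $t$, and $t \notin X$. At these positions, its copy of the
  counters undergoes the same operations as the counters of $\Aa$ in
  the run on $w[X]$. Apply Lemma~\ref{lem:prefix}.
\end{proof}

Parts (a) and (c) give
\begin{equation}\label{eq:union}
  \set{X \text{ finite} : \Aa \text{ accepts } w[X]}
  \ =\ \bigcup_{i \text{ good}} S_i .
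\end{equation}
By (b), every family in this union is nonempty. So the left side is
nonempty if and only if some slot is good, which proves
Proposition~\ref{prop:exists}.

\subsection{The unbounding quantifier}

\begin{prop}\label{prop:U}
  One can compute a deterministic max-automaton that accepts $w$ if
  and only if $\Aa$ accepts $w[X]$ for arbitrarily large finite sets
  $X$.
\end{prop}
\begin{proof}
  We add to $\Bb$ a counter $s_i$ for each slot $i$, so that after $t$
  letters every occupied slot satisfies
  \[
    s_i = \max\set{|X| : X \in S_i^t}.
  \]
  This holds initially, since $S_1^0 = \set{\emptyset}$. The subsets
  of $[0,t+1)$ are the sets $X$ and $X \cup \set{t}$ with
  $X \subseteq [0,t)$. So, in the notation of~\eqref{eq:list}, the
  equality is maintained by the simultaneous assignments
  \[
    s_j := \max\set{s_i + b :
      i \le m,\ b \in \set{0,1},\ p_i\cdot(a,b) = p'_j}
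    \qquad (j \le m').
  \]
  These reduce to the permitted operations, using scratch counters
  $r_i$. First execute $r_i := 0$, $r_i := \max(r_i,s_i)$, $s_i := 0$
  for all $i$. Then execute $s_j := \max(s_j,r_i)$ whenever
  $p_i\cdot(a,0) = p'_j$, increment every $r_i$, and execute
  $s_j := \max(s_j,r_i)$ whenever $p_i\cdot(a,1) = p'_j$.

  Each transition ends by outputting $s_1,\ldots,s_{m'}$. The new
  automaton accepts if $s_i$ is unbounded for some good slot $i$.

  The union in~\eqref{eq:union} is finite, so it contains arbitrarily
  large sets if and only if $S_i$ does for some good $i$. By
  Lemma~\ref{lem:slots}(b), this holds for a given good $i$ if and
  only if $s_i$ is unbounded.
\end{proof}

This completes the proofs of Proposition~\ref{prop:induction} and
Theorem~\ref{thm:main}.

\begin{example}
  The property under the quantifier in~\eqref{eq:formula} is checked
  with four states: \emph{before}, \emph{inside} and \emph{after} the
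  interval, and a rejecting \emph{sink}. Take a word that begins with
  $ab$. From the second letter on, the list is (\emph{before},
  \emph{after}, \emph{sink}) after each $b$, and (\emph{before},
  \emph{after}, \emph{sink}, \emph{inside}) after each $a$. Slot~4 is
  not stable, slot~3 is stable but not good, and slots 1 and 2 are
  good. The counter $s_1$ stays at $0$, the counter $s_4$ measures the
  current block of $a$'s, and $s_2$ holds the largest earlier value of
  $s_4$. The word is accepted if and only if $s_2$ is unbounded, in
  agreement with~\eqref{eq:L}.
\end{example}

\section{Conclusion}

Both quantifiers are read off the decomposition~\eqref{eq:union}:
$\exists X$ asks for a good slot, and $UX$ asks for a good slot with
large sets. The construction also has an explicit cost. From an
automaton with $n$ states and $k$ counters, either quantifier yields
one with fewer than $3\cdot n!$ states and at most $n(k+3)$ counters.

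The decomposition uses nothing about the counters of $\Aa$ except
Lemma~\ref{lem:prefix}. It is natural to ask whether it also shortens
the proofs for the other quantifiers studied in~\cite{bt09}, and
whether it has a useful counterpart on infinite trees.

\end{document}
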